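\documentclass[10pt,a4paper,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\mT}{\langle T\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{How Often Are Recurrences to a Small Interval Slower than Poissonian?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distribution of recurrence times of a chaotic map to a small interval decays
at a rate $\gamma$ that differs from the Poisson value $1/\mT$. We determine the
statistics of this difference for mixing expanding Markov maps and for the fully
chaotic logistic map. The intervals need not belong to a Markov partition. We
prove that the fraction of intervals with $\gamma<1/\mT$ is asymptotic to
$1/\ln\mT$, with no constant depending on the map, unless all periodic orbits
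have multipliers that are powers of one number. In that case, which includes the
logistic map, an explicit oscillating factor appears. When an interval shrinks
to a typical point, the number of times that $\gamma$ falls below the Poisson
value and recovers is asymptotic to $\ln\ln\mT$, for every map in the class. We
also obtain limit laws for the histogram of $\gamma$ and an exact criterion for
the depth of the falls.
\end{abstract}

\maketitle

{\bfseries\noindent
A recurrence experiment must use a region of finite size, and the measured decay
rate then depends on where the region is placed. Most positions give a rate
slightly above the Poisson prediction, and some give a rate below it. We show
that the proportion of the latter follows a universal law, which comes from the
prime number theorem for periodic orbits. We also show that making the region
smaller never fixes the sign of the deviation at a typical position.}

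\vskip1ex\centerline{\rule{0.4\columnwidth}{0.3mm}}

\section{Introduction}

Recurrence times can be read directly from a chaotic signal, and they have a
simple reference model. By Kac's lemma, the mean recurrence time to a set $I$ of
invariant measure $\mu(I)$ is $\mT=1/\mu(I)$. Independent visits would give a
distribution decaying at the binomial rate $-\ln(1-\mu(I))$, which is close to
the Poisson rate $1/\mT$. In a deterministic system the rate carries a further
factor that depends on the set~\cite{GS}. Altmann, da Silva and
Caldas~\cite{ASC} fitted the tail $P(T)\approx g_0e^{-\gamma T}$ for the logistic
and H\'enon maps. They used $\gamma\mT-1$ to measure what they called the memory
effect, and attributed it to the unstable periodic orbits in $I$. For the
logistic map they found numerically that the effect is positive at most
positions, is negative near short orbits, and vanishes as the interval shrinks.

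The rate $\gamma$ is also the escape rate through a hole placed at
$I$~\cite{AT,CKD}, and its first order is now known rigorously for many systems.
As $I$ shrinks to a point, $\gamma\mT$ tends to $1-1/\Lambda$ at a periodic point
of multiplier $\Lambda$, and to $1$ at a nonperiodic point~\cite{BY,KL,FP,BDT}.
Bunimovich and Dettmann~\cite{BD} expressed the next orders formally as sums of
correlation functions. Dettmann~\cite{D} derived a term of order $\mu^2|\ln\mu|$
for the doubling map with a hole at the fixed point. He also argued
heuristically, from the Borel--Cantelli lemma, that slightly larger corrections
should occur at typical points. For holes that are cylinders of a Markov chain,
Cristadoro, Knight and Degli Esposti~\cite{CKD} obtained the term
$\mu^2|\ln\mu|/h$, where $h$ is the entropy, when the cylinder does not overlap
itself. Georgiou, Dettmann and Altmann~\cite{GDA} expanded $\gamma$ for the
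dyadic holes of the doubling map and found that its average exceeds the binomial
rate; see also~\cite{AB}. A limit law for the self-overlap of a random word is
given in~\cite{AL}.

These works do not determine how the memory effect is distributed, how many
intervals have each sign, or how often the sign changes as an interval shrinks.
We answer these questions. Call $I$ \emph{slow} if $\gamma<1/\mT$. Our two main
results are
\[
\text{fraction of slow intervals}\sim\frac1{\ln\mT},\qquad
\text{number of slow episodes at a typical center}\sim\ln\ln\mT .
\]
The first holds under a non-lattice condition, and we give its exact replacement
when the condition fails. The second needs no such condition. Both rest on an
estimate showing that a large negative deviation is almost always produced by a
single periodic point.

Section~\ref{s.tail} fixes the class of maps and proves a formula for $\gamma$
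with a controlled error. Section~\ref{s.orbits} separates the contribution of
the periodic orbits and estimates it. The main results are derived in
section~\ref{s.stat}. They are Eqs.~(\ref{main1}) and (\ref{main1log}) for the
fraction of slow intervals, Eqs.~(\ref{clt}) and (\ref{W}) for the histogram, and
Eqs.~(\ref{main2}) and (\ref{test}) for a shrinking interval.
Section~\ref{s.conc} contains the conclusions.

\section{Exponential Tail of the Distribution}\label{s.tail}

Let $f$ be a mixing expanding Markov map of $[0,1]$. This means that there is a
finite partition into intervals $J_i$, each mapped monotonically onto a union of
them, that $\ln|f'|$ is Lipschitz on each $J_i$, that the transition matrix is
primitive, and that some iterate of $f$ is uniformly expanding. The absolutely
continuous invariant probability $\mu$ has a density that is bounded below and
Lipschitz on each $J_i$. From now on we use $\mu([0,x])$ as the coordinate, so
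that $\mu$ becomes the length $|\cdot|$. In this coordinate the logistic map
$4x(1-x)$ becomes the tent map $1-|2x-1|$, so it is covered as well.

An admissible word $w=i_0\dots i_n$ has \emph{order} $n\ge1$. It defines an
inverse branch $\phi_w:J_{i_n}\to J_{i_0}$ of $f^n$, whose image is the cylinder
$Z_w$. We take these intervals closed. The word is \emph{closed} if $i_0=i_n$.
Then $\phi_w$ has a unique fixed point $p_w$, with multiplier
$\Lambda_w=1/|\phi_w'(p_w)|$. The letters $C$ and $c$ denote positive constants,
independent of the recurrence interval, that may change from line to line.

We use three standard facts~\cite{Ba,PP2,Y}, in which $\theta\in(0,1)$ is fixed.
\begin{enumerate}
\item[(i)] We have $c|Z_w|\le|\phi_w'|\le C|Z_w|$, and the functions
$\ln|\phi_w'|$ are uniformly Lipschitz. Appending $k$ letters to $w$ multiplies
$|Z_w|$ by a factor between $c^k$ and $C\theta^k$.
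\item[(ii)] The transfer operator $\cL$ satisfies
$\|\cL^ng-\int g\|\le C\theta^n\|g\|$, where $\|\cdot\|$ is the supremum norm
plus the total variation.
\item[(iii)] The sums $\ln|(f^n)'|$ obey the ergodic theorem with mean $h>0$,
exponential large deviation bounds, and the central limit theorem with variance
$\sigma^2$. We have $\sigma=0$ only if $\Lambda_w=e^{hn}$ for every $n$ and every
closed word of order $n$.
\end{enumerate}
By (i), almost every point lies in at most $C$ cylinders with length in $(R,2R]$.
Hence, for any interval $A$,
\begin{equation}\label{count}
\#\{w:R<|Z_w|\le2R,\ Z_w\cap A\ne\varnothing\}\le C\Big(1+\frac{|A|}R\Big),
\qquad \#\{w:|Z_w|>R\}\le\frac CR .
\end{equation}
For a closed word, summing the distances between successive iterates of $\phi_w$
gives
\begin{equation}\label{closing}
|y-p_w|\le C|y-\phi_w(y)| .
\end{equation}

The recurrence interval is $I=[x-\e/2,x+\e/2]\cap[0,1]$, and $\Pr$ refers to a
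center $x$ chosen uniformly in $[0,1]$. Apart from the centers within $\e/2$ of
$0$ or $1$, which play no role, we have $\mT=1/\e$. Let $P(T)$ be the probability
that a point of $I$ first returns at time $T$. We put
\[
\gamma=-\limsup_{T\to\infty}\frac{\ln P(T)}T,\qquad L=\ln\frac1\e,\qquad
\gamma\mT-1=\e D .
\]
Thus $D$ is the memory effect in units of $\mu(I)$, and $I$ is slow when $D<0$.

Suppose that $I$ lies in the interior of some $J_i$. If
$I\cap\phi_w(I)\neq\varnothing$, then $w$ is closed, and (\ref{closing}) gives
$|x-p_w|\le\kappa\e$ for a constant $\kappa\ge2$, which we fix. Call $x$
\emph{regular} at size $\e$ if it is farther than $\kappa\e$ from the endpoints of
the $J_i$ and from every $p_w$ with $|Z_w|>\e^{2/3}$. By (\ref{count}),
\begin{equation}\label{irreg}
\Pr(x\text{ is not regular})\le C\e^{1/3}.
\end{equation}
For the same reason, the centers that are irregular at some
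$\e\in[e^{-k},e^{1-k}]$ have measure at most $Ce^{-k/3}$. So almost every $x$ is
regular at all small sizes.

Let $x$ be regular and $\e$ small. We compute $F(z)=\sum_TP(T)z^T$ from the
operator renewal equation, as in~\cite{S,CKD}. Let $\chi$ be the indicator of $I$
and let $\langle g\rangle_I=\e^{-1}\int_Ig$. On functions of bounded variation
supported in $I$, define
\[
\cU_ng=\chi\cL^ng,\qquad \cR_ng=\chi\cL[(1-\chi)\cL]^{n-1}g,\qquad
\cK_ng=\cU_ng-\e\langle g\rangle_I\,\chi .
\]
Fact (ii) gives $\|\cK_n\|\le C\theta^n$. Also, $\cU_ng$ is the sum of
$\chi|\phi_w'|\,g\circ\phi_w$ over the words of order $n$ with
$I\cap\phi_w(I)\ne\varnothing$, and each term has norm at most $C|Z_w|\,\|g\|$.
These cylinders have disjoint interiors, meet $I$, and are no longer than
$\e^{2/3}$. Their total length is thus at most $3\e^{2/3}$, and
\[
\|\cK_n\|\le C\min(\theta^n,\e^{2/3})\le C\theta^{n/2}\e^{1/3}.
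\]
Set $\cK(z)=\sum_{n\ge1}\cK_nz^n$ and $\rho=\theta^{-1/4}$. Then
$\|\cK(1)\|\le C\e^{2/3}L$, and $\|\cK(z)\|\le C\e^{1/3}$ for $|z|\le\rho$. The
function
\[
G(z)=\big\langle(1+\cK(z))^{-1}\chi\big\rangle_I=1+O(\e^{1/3})
\]
is therefore analytic in a neighborhood of this disc.

Splitting orbits at their first return gives, for small $|z|$,
\[
\Big(1+\sum_{n\ge1}\cU_nz^n\Big)\Big(1-\sum_{n\ge1}\cR_nz^n\Big)=1 .
\]
The function $g=\chi-\sum_nz^n\cR_n\chi$ has $\langle g\rangle_I=1-F(z)$. Applying
the identity to $\chi$, we get
\[
(1+\cK(z))g=\Big(1-\frac{\e z}{1-z}\langle g\rangle_I\Big)\chi .
\]
Inverting $1+\cK(z)$ and averaging over $I$ yields
\begin{equation}\label{F}
1-F(z)=\frac{(1-z)G(z)}{1-z+\e zG(z)} .
\end{equation}
For $G\equiv1$ this is the binomial-like law $P(T)=\e(1-\e)^{T-1}$ of~\cite{ASC}.

By Rouch\'e's theorem, the denominator in (\ref{F}) has exactly one zero $z_0$ in
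$|z|\le\rho$. It is real and simple, it satisfies $1/z_0=1-\e G(z_0)$, and the
numerator does not vanish there. Hence
\begin{equation}\label{exp}
P(T)=g_0e^{-\gamma T}+O(\rho^{-T}),\qquad g_0>0,\qquad
\gamma=-\ln\big(1-\e G(z_0)\big).
\end{equation}
Since $z_0-1=O(\e)$, Cauchy's estimate gives $G(z_0)=G(1)+O(\e^{4/3})$. Moreover,
$G(1)=1-\langle\cK(1)\chi\rangle_I+O(\e^{4/3}L^2)$. Expanding the logarithm, we
obtain, uniformly over regular centers,
\begin{equation}\label{corr}
D=\frac12-\sum_{n\ge1}(Y_n-1)+O(\e^{1/3}L^2),\qquad
Y_n=\frac{|I\cap f^{-n}I|}{\e^2}.
\end{equation}
This is the correlation expansion of~\cite{BD} with a bound on the remainder.

\section{Periodic Orbits inside the Interval}\label{s.orbits}

We now rewrite (\ref{corr}) as a sum over words. Put
$s_w=\e^{-2}|I\cap\phi_w(I)|$, with $s_w=0$ if $I$ is not in the domain of
$\phi_w$. Then $Y_n-1$ is the sum of $s_w-|I\cap Z_w|/\e$ over the words of order
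$n$.

The words with $|Z_w|\le\e$ contribute $O(1)$ in total. To see this, consider
first those with $Z_w\not\subset I$. Such a word contributes only if $Z_w$ has an
endpoint of $I$ in its interior, and it then contributes $O(|Z_w|/\e)$. These
words form two nested chains with geometrically decreasing lengths, so their sum
is bounded. Next, group the words with $Z_w\subset I$ by their shortest prefix
$v$ with $Z_v\subset I$. If $v$ has order $n$, then
$\|\cL^n1_{Z_v}\|\le C|Z_v|$. By (ii), its extensions by $k\ge0$ letters together
contribute
\[
\e^{-2}\int_I\big(\cL^{n+k}1_{Z_v}-|Z_v|\big)=O(\theta^k|Z_v|/\e).
\]
The $Z_v$ have disjoint interiors, so the sum over $k$ and $v$ is bounded too.

Let $N(y)$ be the number of words with $y\in Z_w$ and $|Z_w|>\e$. For regular
centers we have shown that
\begin{equation}\label{split}
D=\bar N-S+O(1),\qquad \bar N=\langle N\rangle_I,\qquad S=\sum_{|Z_w|>\e}s_w .
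\end{equation}
The term $\bar N$ is the time that $I$ needs to grow to a size of order one, and
it raises $\gamma$. The term $S$ counts the returns that occur before that time,
and it lowers $\gamma$.

The first term is concentrated. Let $w_n(y)$ be the word of order $n$ whose
cylinder contains $y$. Then
\begin{equation}\label{inverse}
N(y)\ge n\iff|Z_{w_n(y)}|>\e,\qquad -\ln|Z_{w_n(y)}|=\ln|(f^n)'(y)|+O(1).
\end{equation}
Fix $\eta>0$. Large deviations and the bound $N\le CL$ give
$\int(|N-L/h|-\eta L)_+\le CLe^{-cL}$. By Jensen's inequality the same bound holds
for $\bar N$. In addition, averaging over $I$ changes each indicator $1_{Z_w}$ by
$O(\e)$ in mean, and $N$ is a sum of $O(1/\e)$ indicators. Therefore
\begin{equation}\label{Nbar}
\Pr\big(|\bar N-L/h|>2\eta L\big)\le Ce^{-cL},\qquad \int|\bar N-N|\,dx\le C,
\end{equation}
where the constants in the first bound depend on $\eta$.

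We turn to $S$. If $I$ is in the domain of a closed word and
$|x-p_w|\le\kappa\e$, then $|\phi_w'|=(1+O(\e))/\Lambda_w$ on $I$, and $\phi_w(I)$
lies within $C|Z_w|\e$ of $p_w$. Thus, for regular centers,
\begin{equation}\label{sw}
\begin{aligned}
s_w&\le(1+C\e)/(\e\Lambda_w)&&\text{always},\\
s_w&\ge(1-C\e)/(\e\Lambda_w)&&\text{if }|x-p_w|\le(\tfrac12-C|Z_w|)\e,\\
s_w&=0&&\text{if }|x-p_w|\ge(\tfrac12+C|Z_w|)\e .
\end{aligned}
\end{equation}

The key point is that the periodic points do not cluster. For $j\ge0$, let
$\cW_j$ be the set of closed words with $2^j\e<|Z_w|\le2^{j+1}\e$ and
$|Z_w|\le\e^{1/2}$. Let $B_w=[p_w-3\kappa\e,p_w+3\kappa\e]$. We claim that
\begin{equation}\label{pairs}
\sum_{w\in\cW_j}|B_w|\le C2^{-j},\qquad
\sum_{\substack{w\in\cW_j,\ w'\in\cW_k\\ w\ne w'}}|B_w\cap B_{w'}|\le C2^{-j-k}.
\end{equation}
The first bound follows from (\ref{count}). For the second, put $R=2^j\e$ and
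$R'=2^k\e$, and count the pairs with $|p_w-p_{w'}|\le6\kappa\e$. By symmetry we
may assume that $j\ge k$ and that $w$ is not an extension of $w'$. There are two
cases.
\begin{itemize}
\item If $w'$ does not extend $w$, the two cylinders have disjoint interiors. Then
$p_w$ is within $6\kappa\e$ of an endpoint of $Z_w$. Applying $\phi_w^{-1}$ shows
that $p_w$ is within $C\e/R$ of an endpoint of some $J_i$.
\item If $w'$ extends $w$, then $\phi_{w'}=\phi_w\circ\phi_v$ for a closed word
$v$ with $|Z_v|\ge cR'/R$. The point $\phi_v(p_{w'})=\phi_w^{-1}(p_{w'})$ is
within $C\e/R$ of $p_w$, and hence of $p_{w'}$. By (\ref{closing}), both $p_{w'}$
and $p_w$ are within $C\e/R$ of $p_v$.
\end{itemize}
There are at most $CR/R'$ possible words $v$. So $p_w$ lies in one of at most
$CR/R'$ intervals of length $C\e/R$. Since $R^2\le\e$, Eq.~(\ref{count}) allows at
most $C\e/R^2$ words $w$ for each interval. Since $R'\ge\e$, it allows at most $C$
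partners $w'$ for each $w$. There are thus at most $C\e/(RR')$ pairs. Each has
$|B_w\cap B_{w'}|\le6\kappa\e$, which proves (\ref{pairs}).

Given $t\ge2$, call a word of $\cW_j$ \emph{heavy} if $2^j>t^{2/3}$, and set
\[
Q=\sum_{2^j\le t^{2/3}}\ \sum_{w\in\cW_j}2^j\,1_{B_w}.
\]
By (\ref{pairs}), $\int Q^2\le C(t^{2/3}+\ln^2t)$, and the set of points lying in
two heavy $B_w$ has measure at most $Ct^{-4/3}$. By Chebyshev's inequality,
outside a set of measure $Ct^{-10/9}$,
\begin{equation}\label{single}
Q(x)\le t^{8/9}\quad\text{and}\quad x\in B_w\text{ for at most one heavy word }w.
\end{equation}
At a regular center the words that are not heavy contribute at most $CQ$ to $S$.
So (\ref{single}) implies that $S$ exceeds its largest term by at most $Ct^{8/9}$.

This reduces the tail of $S$ to a counting problem. Let $\Pi(R)$ be the number of
closed words with $\Lambda_w\le R$, so that $\Pi(R)\le CR$. Let
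$t_0\le t\le\e^{-1/4}$, with $t_0$ a large constant. By (\ref{irreg}), the
irregular centers have measure $O(t^{-4/3})$ and can be discarded.

If $S>t$ and (\ref{single}) holds, some word with $|Z_w|\le\e^{2/3}$ has
$s_w>t-Ct^{8/9}$. By (\ref{sw}), it has $\Lambda_w\le(1+Ct^{-1/9})/(\e t)$, and $x$
lies in an interval of length $\e+C\e^{5/3}$ around $p_w$. Conversely, take the
closed words with $\Lambda_w\le(1-Ct^{-1/9})/(\e t)$, omitting the $O(\e^{-2/3})$
words with $|Z_w|>\e^{2/3}$. Each forces $S>t$ on an interval of length
$\e-C\e^{5/3}$. These words have $|Z_w|\ge ct\e$, so by (\ref{pairs}) the pairwise
intersections of their intervals have total length $O(t^{-2})$. The union bound
and Bonferroni's inequality now give
\begin{equation}\label{tail}
\e\,\Pi\Big(\frac{1-Ct^{-1/9}}{\e t}\Big)-Ct^{-10/9}\le\Pr(S>t)\le
\e\,\Pi\Big(\frac{1+Ct^{-1/9}}{\e t}\Big)+Ct^{-10/9}.
\end{equation}

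\section{Statistics of the Memory Effect}\label{s.stat}

We first keep the size of the interval fixed and choose its center at random.
We then keep the center fixed and let the interval shrink.

\subsection{The Fraction of Slow Intervals}

The map is \emph{lattice} if all the numbers $\ln\Lambda_w$ belong to
$\alpha\mathbb Z$ for some $\alpha>0$, and we then take the largest such $\alpha$.
The logistic map is lattice, with $\alpha=h=\ln2$. The skew tent map with slopes
$3$ and $-3/2$ is not. With $\{\cdot\}$ the fractional part, define
\[
\omega(y)=1\quad\text{(non-lattice)},\qquad
\omega(y)=\frac{\alpha\,e^{-\alpha\{y/\alpha\}}}{1-e^{-\alpha}}\quad\text{(lattice)}.
\]
In the lattice case $\omega$ has mean one over a period.

The function $\ln|f'|$ is cohomologous to a positive H\"older function on the
symbolic space. The suspension flow under it has entropy one, because $-\ln|f'|$
has zero pressure. The prime orbit theorem of Parry and
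Pollicott~\cite{PP1,PP2} therefore states that the number of primitive symbolic
periodic orbits with multiplier at most $R$ is asymptotic to
$\omega(\ln R)R/\ln R$.

A primitive orbit of period $n$ gives $n$ closed words. Repetitions of shorter
words account for only $O(R^{1/2}\ln R)$ of the words counted by $\Pi(R)$.
Moreover, for each $\eta\in(0,1)$, all but $O(R^{1-c})$ of the counted words have
order between $(1-\eta)\ln R/h$ and $(1+\eta)\ln R/h$. Indeed, only
$O(R^{1-\eta/2})$ words have $\Lambda_w\le R^{1-\eta/2}$. Any other exception has
order $n\ge c\ln R$ and satisfies $|\ln\Lambda_w-hn|\ge cn$. Its cylinder has
length at least $c/R$ and lies in a large deviation set of measure at most
$Ce^{-cn}$. So there are at most $CRe^{-cn}$ such words of order $n$, and we can
sum over $n$. It follows that
\begin{equation}\label{Pi}
\Pi(R)\sim\omega(\ln R)\,R/h .
\end{equation}

Fix $b<1$ and a small $\eta>0$. By (\ref{irreg}), (\ref{split}) and (\ref{Nbar}),
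\[
\Pr\Big(S>\frac{(1-b+\eta)L}h\Big)-Ce^{-cL}\le\Pr\Big(D<\frac{bL}h\Big)
\le\Pr\Big(S>\frac{(1-b-\eta)L}h\Big)+Ce^{-cL}.
\]
Insert (\ref{tail}) and (\ref{Pi}), and let $\eta\to0$. The entropy cancels, and
we reach the first main result.

{\itshape For a non-lattice map and every $b<1$, as $\e\to0$,
\begin{equation}\label{main1}
\Pr\Big(\gamma\mT-1<b\,\frac{\ln\mT}{h\mT}\Big)\sim\frac1{(1-b)\ln\mT}.
\qquad\text{In particular,}\quad\Pr(I\text{ is slow})\sim\frac1{\ln\mT}.
\end{equation}
For a lattice map the right-hand sides are multiplied by $\omega(y)$, where
$y=L-\ln[(1-b)L/h]$, provided that $y$ stays a fixed distance away from
$\alpha\mathbb Z$.}

The result is unchanged if slowness is defined by the binomial rate, since that
only moves the threshold for $D$ by $O(1)$. For the logistic map it reads
\begin{equation}\label{main1log}
\Pr(I\text{ is slow})\sim\frac{2^{\,1-\{\ell-\log_2\ell\}}}{\ell},
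\qquad\ell=\log_2\mT,
\end{equation}
when $\ell-\log_2\ell$ stays away from the integers. Without this restriction,
the same bounds show that $\ell\Pr(I\text{ is slow})$ has lower limit $1$ and
upper limit $2$.

\subsection{Dependence on the Position of the Interval}

We next find the limiting shape of the histogram of the memory effect, which was
plotted for the logistic map in Fig.~8 of~\cite{ASC}.

By (\ref{tail}), $\Pr(S>t)\le C/t$ for fixed large $t$ and small $\e$. With
(\ref{split}) and (\ref{Nbar}), this shows that $D-N(x)$ is bounded in
probability. Suppose that $\sigma>0$, and take
$n=\lfloor L/h+u\sigma\sqrt{L/h^3}\rfloor$ with $u$ fixed. Then
$(L-hn)/(\sigma\sqrt n)\to-u$. By (\ref{inverse}) and (iii), $\Pr(N\ge n)$ tends to
the probability that a standard Gaussian variable exceeds $u$. Hence,
{\itshape if $\sigma>0$, then in distribution
\begin{equation}\label{clt}
\frac{D-L/h}{\sigma\sqrt{L/h^3}}\longrightarrow\mathcal N(0,1).
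\end{equation}}

The logistic map has $\sigma=0$ and behaves differently. In our coordinate,
$f^n(y)=\operatorname{dist}(2^ny,2\mathbb Z)$. Write $\e=a2^{-m}$, with
$a\in[1,2)$ fixed and the integer $m$ tending to infinity. Counting preimages
shows that $Y_{m+k}$ is the average over $u\in I$ of $\xi_k(u,2^{m+k}x)$, where
\[
\xi_k(u,v)=\frac1{2^ka}\,
\#\big\{q\in(2\mathbb Z+u)\cup(2\mathbb Z-u):|q-v|\le2^{k-1}a\big\}.
\]
Each of the two progressions has spacing $2$, so $|\xi_k-1|\le2^{1-k}/a$ for
$0<u<1$.

Let $U$ be uniform on $[0,1]$. Let $(V_k)_{k\in\mathbb Z}$ be independent of $U$,
with each $V_k$ uniform on $\mathbb R/2\mathbb Z$ and $V_{k+1}=2V_k$. For fixed
$M$, the pair $(x,\,2^{m-M}x\bmod2)$ converges in distribution to $(U,V_{-M})$.
Each $\xi_k$ is locally constant off finitely many line segments. So the variables
$Y_{m+k}$, $|k|\le M$, converge jointly to the $\xi_k(U,V_k)$.

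The terms with $k>M$ add $O(2^{-M})$ to (\ref{corr}). All the $Y_{m+k}$ with
$k<-M$ vanish unless $x$ is within $\kappa\e$ of one of $O(2^{m-M})$ periodic
points, which has probability $O(2^{-M})$. Likewise, $\xi_k(U,V_k)$ is nonzero
with probability at most $2^ka$. Letting $M\to\infty$, we conclude that
{\itshape for the logistic map and $\e=a2^{-m}$, in distribution,
\begin{equation}\label{W}
D-m\longrightarrow W_a=\frac12-\sum_{k\le0}\xi_k(U,V_k)
-\sum_{k\ge1}\big[\xi_k(U,V_k)-1\big].
\end{equation}}

Both series converge almost surely, and $W_a\le\frac12+\frac2a$. For this map
$\bar N=m+O(1)$ and $\Pi(R)=2^{\lfloor\log_2R\rfloor+1}-2$. Passing to the limit
in (\ref{tail}) gives
\[
t\Pr(W_a<-t)=2^{\,1-\{-\log_2(at)\}}+o(1)
\]
as $t\to\infty$ with $\log_2(at)$ away from the integers. The limiting histogram
is therefore bounded on the right and has a tail of order $1/t$ on the left.
Different values of $a$ give different laws, so there is no single limit as
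$\e\to0$.

\subsection{Dependence on the Size of the Interval}

For a fixed center, the relevant periodic points come from the close returns of
$x$ itself. Write $w_n=w_n(x)$ and $d_n=|f^n(x)-x|$. We need to know that, if
$0<r_n\le C/n$, then for almost every $x$
\begin{equation}\label{BC}
\#\{n\le M:d_n\le r_n\}\ \
\begin{cases}
\text{stays bounded}&\text{if }\sum r_n<\infty,\\
\sim2\sum_{n\le M}r_n&\text{if }\sum r_n=\infty .
\end{cases}
\end{equation}
Results of this type are known~\cite{HLSW,Pe,He}. We include a short proof for
our class of maps.

Let $E_n$ be the set where $w_n$ is closed and $d_n\le r_n$. For $x$ interior to a
$J_i$ and $n$ large, the second condition implies the first. For a closed word of
large order $n$, the set $E_n\cap Z_w$ is the image under $\phi_w$ of
$\{y:|y-\phi_w(y)|\le r_n\}$. It is therefore an interval of length at most
$(1+O(r_n+\theta^n))2r_n/\Lambda_w$. Equality holds unless $p_w$ is within $2r_n$
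of an endpoint of a $J_i$.

Let $A$ be an interval in a cylinder $Z_v$ of order $m<n$. Summing over the closed
words of order $n$ whose cylinders overlap $A$, we have
\begin{equation}\label{local}
\sum_w\Lambda_w^{-1}=(1+O(\theta^m))|A|+O(\theta^{n-m}|Z_v|).
\end{equation}
Indeed, for almost every $u\in Z_v$, each term is $(1+O(\theta^m))|\phi_w'(u)|$.
The sum of the $|\phi_w'(u)|$ equals $\cL^n1_A(u)$, up to two boundary terms of
size $O(\theta^{n-m}|Z_v|)$. Now apply (ii) to $\cL^m1_A$, whose norm is
$O(|Z_v|)$.

We use (\ref{local}) first with $m=\lfloor n/2\rfloor$, taking for $A$ the whole
of $Z_v$ and then its parts within $2r_n$ of an endpoint of a $J_i$. We use it
again with $A=E_m\cap Z_v$, for any large $m<n$. Summing over $v$ gives
\[
|E_n|=2r_n\big(1+O(r_n+\theta^{n/2})\big),\qquad
|E_m\cap E_n|\le2r_n\big(1+O(r_n+\theta^m)\big)|E_m|+Cr_n\theta^{n-m}.
\]
The convergent case of (\ref{BC}) follows from the first formula. Since
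$\sum r_n^2<\infty$, the two formulas show that $\sum_{n\le M}1_{E_n}$ has variance
$O(\sum_{n\le M}r_n)$. In the divergent case, apply Chebyshev's inequality and the
Borel--Cantelli lemma at the values of $M$ where $\sum_{n\le M}r_n$ first exceeds
$1,4,9,\dots$. Monotonicity in $M$ completes the proof of (\ref{BC}).

From now on $x$ is typical, and $o(1)$ refers to $\e\to0$ with $x$ fixed. By
(\ref{BC}), $d_n>n^{-2}$ for large $n$. By invariance and the Borel--Cantelli
lemma, $f^n(x)$ is also eventually at least $n^{-2}$ away from the endpoints of
the $J_i$. So both $|Z_{w_n}|$ and the distance from $x$ to the endpoints of
$Z_{w_n}$ equal $e^{-(h+o(1))n}$. For $n=\lfloor(1-\eta)L/h\rfloor$ and small $\e$,
this gives $I\subset Z_{w_n}$, and then $n\le N\le n+C\eta L$ on $I$ by (i). Hence
$\bar N\sim L/h$.

Call a closed word \emph{dominant} at size $\e$ if $|x-p_w|\le\kappa\e$ and
$\e\Lambda_w\le L^{-3/4}$. Apply (\ref{single}) at size $e^{-k}$ with $t=k$. Since
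$\sum k^{-10/9}<\infty$, it holds at $x$ for all large $k$. Let
$\e\in[e^{-k},e^{1-k}]$. By regularity, every word that is dominant or contributes
to $S$ belongs to one of the classes $\cW_j$ built at size $e^{-k}$, and has
$x\in B_w$. A dominant word is heavy, and a word that is not dominant has
$s_w\le2L^{3/4}$. So at every small size there is at most one dominant word $w$,
and the other words contribute $O(L^{8/9})$ to $S$. Equation~(\ref{split}) becomes
\begin{equation}\label{H}
H(\e):=\frac{hD}L=1-\frac{h\,s_w}L+o(1),
\end{equation}
where the middle term is absent if no word is dominant.

If $w$ is dominant, $p_w$ is close to $x$ and thus a fixed distance from the
endpoints of the $J_i$. Its distance from the endpoints of $Z_w$ is then
comparable to $|Z_w|$, which is much larger than $\e$. Hence $x\in Z_w$ and
$w=w_n$ for some $n$. By regularity, $n\to\infty$ as $\e\to0$.

For a closed $w_n$, write $p_n,\Lambda_n,s_n$ for $p_w,\Lambda_w,s_w$, and put
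$\lambda=\e\Lambda_n$. From $x-p_n=\phi_{w_n}(f^nx)-\phi_{w_n}(p_n)$ we see that
$\Lambda_n|x-p_n|$ is comparable to $d_n$ for large $n$, and is asymptotic to $d_n$
when $d_n\to0$. In particular, a dominant word has
$cn^{-2}\le cd_n\le\lambda\le L^{-3/4}$. Whenever $cn^{-2}\le\lambda\le1$ we have
$L=\ln\Lambda_n+O(\ln n)\sim hn$. For a dominant word, (\ref{sw}) and (\ref{H})
therefore give
\begin{equation}\label{profile}
H=1-(1+o(1))\frac{s_n}n+o(1),\qquad s_n\le\frac{1+o(1)}\lambda,\qquad
s_n=\begin{cases}
(1+o(1))/\lambda&\text{if }\lambda\ge(2+o(1))d_n,\\
0&\text{if }\lambda\le(2-o(1))d_n.
\end{cases}
\end{equation}
As the interval shrinks, $H$ decreases while the dominant periodic point is
inside it, and returns to $1$ when that point leaves.

We now count these episodes. Fix a sufficiently small $\e_0$, depending on $x$. Let
$\nu(\e)$ be the largest $k$ for which there are sizes
\[
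\e_0\ge\e_1>\e_1'>\dots>\e_k>\e_k'\ge\e
\quad\text{with}\quad H(\e_i)<0,\quad H(\e_i')>\tfrac12 .
\]
Thus an episode is counted when the interval is slow and the memory effect then
recovers half of its typical value. Any other fraction in $(0,1)$ would do.

For the upper bound, note that each slow size $\e_i$ has a dominant word $w_n$
with $s_n\ge(1-o(1))n$. By (\ref{profile}),
\[
(2-o(1))d_n\le\lambda\le(1+o(1))/n .
\]
The same $n$ cannot serve two sizes $\e_i>\e_j$. If it did, $w_n$ would be dominant
at every size between them, with $s_n\ge(1-o(1))n$. Where
$\lambda\ge(2+o(1))d_n$, this follows from (\ref{profile}). Elsewhere the size is
$(1+o(1))\e_j$, and it follows because $|I\cap\phi_{w_n}(I)|$ increases with $I$.
We would then have $H(\e_i')<\frac12$, a contradiction. So, for each $\eta>0$,
\[
\nu(\e)\le\#\{n\le2L/h:\ d_n\le(1+\eta)/(2n)\}+O(1).
\]

For the lower bound, take a large $n$ with $d_n\le(1-\eta)/(2n)$. Consider the
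range of sizes given by $d_n\le\lambda\le(1-\eta/2)/n$. The word $w_n$ is dominant
throughout this range. By (\ref{profile}), $H<0$ at its upper end and $H=1+o(1)$
at its lower end. The ranges of different $n$ are disjoint, because the dominant
word is unique. Hence
\[
\nu(\e)\ge\#\{n\le L/(2h):\ d_n\le(1-\eta)/(2n)\}-O(1).
\]
By (\ref{BC}), the two counts are asymptotic to $(1\pm\eta)\ln L$. We let
$\eta\to0$ along a sequence.

The depth of the episodes is found in the same way. Let $\psi$ be nondecreasing
with $\psi(L)\ge L$. If $D<-\psi(L)$ at a small size, (\ref{H}) gives
$s_n\ge\psi(L)$, and (\ref{profile}) gives $d_n\le2/\psi(hn/2)$. If
$\sum1/\psi(n)<\infty$, this holds for only finitely many $n$. If the series
diverges, then $d_n\le r_n:=\eta/\psi(2hn)$ infinitely often. At the size with
$\lambda=4r_n$, the word $w_n$ is dominant and $D\le2L/h-\psi(L)/(5\eta)$. This is
less than $-\psi(L)$ when $\eta$ is small. We have proved the second main result.

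{\itshape For every map in our class and almost every center, as $\e\to0$,
\begin{equation}\label{main2}
\nu(\e)\sim\ln\ln\mT,\qquad \limsup H(\e)=1,\qquad\liminf H(\e)=-\infty .
\end{equation}
For each nondecreasing $\psi$ with $\psi(L)\ge L$, and almost every center,
\begin{equation}\label{test}
\gamma\mT-1<-\frac{\psi(\ln\mT)}{\mT}\ \text{ for arbitrarily small }\e
\quad\iff\quad\sum_n\frac1{\psi(n)}=\infty .
\end{equation}}

The choice $\psi(L)=L\ln L$, for large $L$, gives the lower limit in
(\ref{main2}). It also shows that deviations of the order predicted heuristically
in~\cite{D} do occur. The term $\mu^2|\ln\mu|/h$ in $\gamma$ is thus correct in
probability, but it fails as a pointwise asymptotic formula at almost every
center.

After enlarging $\kappa$, the argument of this subsection applies to any nested
intervals of measure $\e$ whose midpoints are $x+o(\e)$. In particular it covers
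the intervals $[X_c-\delta,X_c+\delta]$ of the original coordinate, which are
those of Fig.~9 of~\cite{ASC}.

\section{Conclusions}\label{s.conc}

In units of $\mu(I)$, the memory effect is the difference of two terms, up to a
bounded error. The first is the expansion time of the interval, which is close to
$\ln\mT/h$. The second comes from short returns, and when it is large enough to
reverse the sign it is almost always due to one periodic point. The number of
periodic points with a given bound on the multiplier also carries a factor $1/h$.
The two factors cancel, which is why the fraction $1/\ln\mT$ of slow intervals is
the same for all non-lattice maps.

This proves the observation of~\cite{ASC} that most intervals deviate positively,
and shows that the exceptions disappear only logarithmically. At a typical fixed
center they never disappear: slow episodes keep occurring, and their number grows
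like $\ln\ln\mT$. The histogram of the effect is Gaussian as soon as two periodic
orbits have different Lyapunov exponents. For the logistic map it follows instead
the log-periodic family of laws~(\ref{W}).

All these statements are asymptotic in the size of the interval. The proofs use
one-dimensional expansion and a finite Markov partition for the map. They do not
cover the H\'enon map or general parameters of the logistic family.

\end{document}
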